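\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\title{Incomplete social learning in a changing environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model of L\'evy, P\k{e}ski and Vieille, in which agents sample $n$ past actions and may buy a signal about a changing state. Unless signals are free and of unbounded strength, equilibrium welfare stays bounded away from first best as the state becomes persistent. This holds for every sample size, every precision and every steady-state equilibrium, with an explicit bound. We also derive a formula for limit welfare, and we study large samples. When the population is renewed slowly, limit welfare falls back to its level for $n=1$ as $n$ grows. Yet no bound holds uniformly over all sampling technologies: for a fixed signal and cost, equilibrium welfare can be arbitrarily close to first best.
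\end{abstract}

\section{Introduction}

Can a society track a slowly changing state by word of mouth? With a fixed state, two sampled actions can be enough for everyone to learn it \cite{BF}. L\'evy, P\k{e}ski and Vieille \cite{LPV22,LPV24}, henceforth LPV, show that this conclusion is fragile. When the state changes with a small probability $\lambda$, the population is almost always near a consensus, but the consensus lags behind the state.

Let $\hat p$ be the belief beyond which an agent has no use for a private signal. It is also the limit welfare when agents sample one action. LPV's main welfare result (Theorem 4) states that welfare tends to $\hat p$ as $\lambda\to0$ under two restrictions.\footnote{Numbered results of LPV refer to the 2022 version \cite{LPV22}.} The equilibrium must be regular, and signals must be precise relative to the sample size. For binary signals of precision $\pi$ and samples from the last generation, the condition is $n^2\pi(1-\pi)<1$. Some restriction is needed, since their Theorem 5 exhibits equilibria with welfare above $\hat p$. The published article \cite{LPV24} also obtains incomplete learning for sufficiently precise signals. Its supplement reaches the same condition for $n=3$ and small costs, and studies $n=3$ numerically. These results leave open whether noisy signals, larger samples or irregular equilibria can restore complete learning.

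\medskip

Our first result is that they cannot. Whenever $\hat p<1$, the limit welfare loss is at least
\[(1-\hat p)\exp(-2n/d),\]
where $d$ is the net value of a signal to an uninformed agent (Theorem \ref{th:main}). We need no condition on precision, and neither regularity nor symmetry. Learning is therefore complete if and only if signals are free and of unbounded strength. The reason is that a society can leave an obsolete consensus quickly only if dissent dies out slowly while the consensus is correct. Persistent dissent produces many split samples, and an agent could then gain more over pure imitation than a steady state allows.

Next, we express limit welfare in terms of the growth rates of dissent in the two states (Theorem \ref{th:formula}). The formula extends the conclusion of LPV's Theorem 4 to a larger set of parameters. With free binary signals, it covers samples up to order $1/(1-\pi)$ instead of $1/\sqrt{1-\pi}$.

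Finally, we ask whether the loss is bounded below independently of $n$. When the population is renewed slowly, the answer is yes for imperfect binary signals and for costly atomless ones. In fact, limit welfare converges to $\hat p$ as $n\to\infty$ (Theorem \ref{th:slow}). In general the answer is no. For one fixed signal and cost, with $\hat p=0.51$, we construct equilibria whose welfare is arbitrarily close to 1 (Theorem \ref{th:example}).

\medskip

The paper belongs to the literature on observational learning \cite{Ban,BHW,SS}, and to its branch with changing states \cite{MOS,DGH,Huang}. Anti\'c and Pei \cite{AP} study steady states with a fixed state and heterogeneous preferences. We borrow several ideas. Lemma \ref{lem:basic} is a version of LPV's consensus theorem, which uses the comparison with imitation familiar from \cite{BF}. LPV also introduced the study of logarithmic growth near a consensus, and the continuous-time densities that reappear in Appendix \ref{app:slow}. That growth rates average to zero under an invariant law is a standard tool in population dynamics \cite{SBA}. Rational agents who follow a minority appear in \cite{CH}.

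Section \ref{sec:model} recalls the model. Section \ref{sec:general} treats a given sample size, Section \ref{sec:large} treats large samples, and Section \ref{sec:concl} concludes.

\section{The model}\label{sec:model}

\subsection{States, actions and sampling}

The state $\theta_t\in\{0,1\}$ switches with probability $\lambda\in(0,\frac12)$ in each period. A continuum of agents act at each date, and each earns 1 if her action matches the state and 0 otherwise. An agent first observes $n\ge2$ independent draws from the \emph{pool} of past actions, in which generation $t-\tau$ has weight $\rho(1-\rho)^{\tau-1}$, with $\rho\in(0,1]$. A sampled action was taken in a state other than the current one with probability
\[\Lambda=\frac{\lambda}{\rho+2\lambda(1-\rho)}.\]

\subsection{Private signals and information acquisition}

After seeing her sample, the agent may buy a signal at cost $c\ge0$. A signal is identified with the posterior $q$ that it induces under a uniform prior, and has cdf $H_\theta$ in state $\theta$. The law of $q$ in state 1 is that of $1-q$ in state 0. Let $v(p)$ be the probability of matching the state for an agent who holds belief $p$ and uses a signal optimally. As in LPV, we assume throughout that
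\[d:=v(\tfrac12)-c-\tfrac12>0 .\]
There is then a threshold $\hat p\in(\frac12,1]$ such that $v(p)-c>\max(p,1-p)$ if and only if $1-\hat p<p<\hat p$. An agent plays 0 if $p<1-\hat p$ and plays 1 if $p>\hat p$. One has $\hat p=1$ exactly when signals are free and of unbounded strength. For binary signals of precision $\pi$, one has $\hat p=\pi-c$.

\subsection{Equilibrium concept}

A typical period is described by the current state $\theta$ and the share $x$ of ones in the pool being sampled. Let $\phi_\theta(k)$ be the probability that an agent who samples $k$ ones plays 1 in state $\theta$, and let $B_k(x)=\binom nk x^k(1-x)^{n-k}$. The next pool is
\[x'=g_\theta(x):=(1-\rho)x+\rho\chi_\theta(x),\qquad\text{where }\chi_\theta(x):=\sum_{k=0}^nB_k(x)\phi_\theta(k).\]
An \emph{equilibrium steady state} (ESS) consists of a strategy and an invariant law for $(\theta,x)$. After each sample $k$ of positive probability, the strategy must be optimal given the Bayesian belief $p_k=\prob(\theta=1\mid k)$. An ESS is \emph{symmetric} if it is unchanged when the labels 0 and 1 are swapped. LPV consider symmetric ESS, and their Theorem 1 shows that one always exists. Welfare $w$ is the expected payoff net of information costs.

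Let $y=|x-\theta|$ and $y'=|x'-\theta|$ be the shares of wrong actions in the old and new pools, with means $\bar y$ and $\bar y'$. Invariance implies that $x$ and $x'$ have the same law, and that for every bounded $f$,
\begin{align}
\E\big[\one_{\theta=0}\,(f(x)-f(x'))\big]&=\tfrac\lambda2\big(\E[f(x')\mid\theta=1]-\E[f(x')\mid\theta=0]\big),\label{eq:statx}\\
\E[f(y)-f(y')]&=\lambda\,\E[f(1-y')-f(y')].\label{eq:staty}
\end{align}

\section{The general case: equilibrium welfare}\label{sec:general}

\subsection{Consensus and herding}

\begin{lemma}\label{lem:basic}
In every ESS, $\bar y'\le\bar y\le\frac12$, and
\begin{gather}
\max\big\{1-\bar y+2d\,\E[x(1-x)],\ v(1-\bar y)-c\big\}\le w\le 1-\bar y+\Lambda,\label{eq:w}\\
2d\rho\,\E[x(1-x)]\le\lambda(1-2\bar y').\label{eq:cons}
\end{gather}
\end{lemma}

\begin{proof}
An agent can pick two of her sampled actions at random, copy them if they agree, and otherwise buy a signal and follow it. This yields $\E[(1-y)^2+2y(1-y)(\frac12+d)]=1-\bar y+2d\,\E[x(1-x)]$. She can also pick one action, treat it as correct with probability $1-\bar y$, and buy a signal. Since signals are symmetric, this yields $v(1-\bar y)-c$.

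Let $M$ be the probability that an agent's action is wrong, so that $w\le1-M$. We have $\bar y'=(1-\rho)\bar y+\rho M$, and \eqref{eq:staty} gives $\bar y-\bar y'=\lambda(1-2\bar y')$. Hence
\[\bar y-M=\frac\lambda\rho(1-2\bar y')=\Lambda(1-2M)\le\Lambda .\]
Together with $2d\,\E[x(1-x)]\le\bar y-M$, this proves all the claims.
\end{proof}

Consider a sequence of ESS along which $\Lambda\to0$ and welfare converges to $w$. By Lemma \ref{lem:basic},
\begin{equation}\label{eq:limit}
\text{the laws of $y$ and $y'$ converge to }w\,\delta_0+(1-w)\,\delta_1,\quad\text{and}\quad w\ge\hat p .
\end{equation}
The inequality holds because $w\ge\frac12$ and $v(w)-c\le w$.

We say that an ESS is \emph{herding} if agents copy unanimous samples, that is, $\phi_\theta(0)=0$ and $\phi_\theta(n)=1$ in both states.

\begin{lemma}\label{lem:log}
In a herding ESS, the events $\{x=0\}$, $\{x=1\}$ and $I=\{0<x<1\}$ are independent of $\theta$, and
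\[\E\Big[\one_{x>0}\ln\frac{x'}{x}\Big]=0,\qquad \E\Big[\one_I\ln\frac{x'(1-x')}{x(1-x)}\Big]=0 .\]
\end{lemma}

\begin{proof}
Since $x^n\le\chi_\theta(x)\le1-(1-x)^n$, the pool $x'$ lies in $\{0\}$, $\{1\}$ or $(0,1)$ exactly when $x$ does. Independence then follows from \eqref{eq:statx}. Moreover, $x'\le nx$ and $1-x'\le n(1-x)$. It remains to note that if $X$ and $X'$ have the same law and $X'-X$ is bounded above, then $\E[X'-X]=0$. To see this, truncate both variables at $\pm A$, and apply monotone convergence as $A\to\infty$ to the positive and negative parts of the difference.
\end{proof}

\subsection{Learning is incomplete}

\begin{theorem}\label{th:main}
Assume $\hat p<1$ and let $\delta=(1-\hat p)\exp(-2n/d)$. For all $\lambda$ and $\rho$, every ESS satisfies $\bar y\ge\delta$, and hence
\[w\le1-\delta+\Lambda .\]
\end{theorem}

Together with \eqref{eq:limit}, this gives a complete criterion.

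\begin{corollary}
Fix $n$ and take any sequence of ESS with $\Lambda\to0$. Welfare converges to 1 if and only if signals are free and of unbounded strength.
\end{corollary}

The proof turns on the quantity $b:=1-n\phi_0(1)$. In a herding ESS, a small dissenting minority shrinks by the factor $1-\rho b$ per period while consensus on action 0 is correct. The first part of the next lemma says that high welfare requires $b$ to be small. The second part rules out a small $b$.

\begin{lemma}\label{lem:b}
Consider a herding ESS.
\begin{enumerate}
\item[(i)] If $\bar y\le\frac14$, then $b\le2n^2\bar y$.
\item[(ii)] If $\E[\one_{\theta=0}\,x(1-x)]\le\frac12\E[x(1-x)]$, then for each $\ep>0$ with $b\le n\ep$,
\[\E[\ln(\ep+x')\mid\theta=1]-\E[\ln(\ep+x')\mid\theta=0]\le\frac{3n}{2d}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\chi_0(x)\le(1-b)x+\binom n2x^2$ and $\chi_1(x)\le1-(1-x)^n$. For $x>0$, this gives
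\[\frac{\chi_0(x)}x-1\le-b+\frac{n^2}2x,\qquad\frac{\chi_1(x)}x-1\le n(1-x)\le\frac{n^2}2(1-x).\]
Since $\ln(x'/x)\le\rho\,(\chi_\theta(x)/x-1)$, Lemma \ref{lem:log} yields $b\,\prob(\theta=0,x>0)\le n^2\bar y/2$. By the same lemma, $\prob(\theta=0,x>0)=\prob(\theta=1,x>0)\ge\frac12-\bar y\ge\frac14$.

(ii) Let $P(x)=x^n+(1-x)^n$. Then $\ep(1-P(x))\ge\ep nx(1-x)^{n-1}\ge bx(1-x)^{n-1}$, while $\chi_0(x)\ge(1-b)x(1-x)^{n-1}+x^n$. Adding these inequalities gives
\[\ep+\chi_0(x)\ge\ep P(x)+x(1-x)^{n-1}+x^n\ge(\ep+x)P(x).\]
The function $3t(1-t)+\ln(1-t)$ is concave and is nonnegative at $t=0$ and $t=\frac12$. Taking $t=\min(x,1-x)$, we get $-\ln P(x)\le-n\ln(1-t)\le3nx(1-x)$. By concavity of $f(x)=\ln(\ep+x)$,
\[f(x)-f(g_0(x))\le\rho\,\big(f(x)-f(\chi_0(x))\big)\le3n\rho\,x(1-x).\]
By \eqref{eq:cons}, the left side of \eqref{eq:statx} is therefore at most $3n\lambda/(4d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
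Suppose $\bar y<\delta$. Since $d\le\frac12$, we have $\delta\le(1-\hat p)e^{-4n}$. Now $\prob(k=0,\theta=1)\le\bar y$ and $\prob(k=0,\theta=0)\ge\frac12-n\bar y\ge\frac14$. Thus $p_0\le4\bar y<1-\hat p$, and likewise $p_n>\hat p$. The ESS is therefore herding.

Swapping the labels if necessary, we may assume that the hypothesis of Lemma \ref{lem:b}(ii) holds. By part (i), we may take $\ep=2n\delta<1$. In each state, $\E[y'\mid\theta]\le2\delta$. Jensen's inequality gives $\E[\ln(\ep+x')\mid\theta=0]\le\ln((2n+2)\delta)$. In state 1, concavity gives $\ln(\ep+x')\ge y'\ln\ep$, so that $\E[\ln(\ep+x')\mid\theta=1]\ge\ep\ln\ep\ge-\frac12$. Part (ii) now implies
\[\ln\frac1{(2n+2)\delta}-\frac12\le\frac{3n}{2d}.\]
Since $\ln(1/\delta)\ge2n/d+\ln2$, it follows that $n\le n/(2d)\le\ln(n+1)+\frac12$. This is false for $n\ge2$. The bound on $w$ follows from \eqref{eq:w}.
\end{proof}

\subsection{A formula for limit welfare}

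In a herding ESS, a small share of ones is multiplied by $\gamma_\theta:=1-\rho+n\rho\,\phi_\theta(1)$ per period in state $\theta$. Let $\alpha:=\prob(x\in\{0,1\})$ be the weight of the two absorbing pools.

\begin{theorem}\label{th:formula}
Fix $n$ and $\rho$. Take a sequence of symmetric ESS with $\lambda\to0$ along which $w$, $\phi$ and $\alpha$ converge, and denote the limits by the same letters. If $w>\hat p$, the ESS are eventually herding. Whenever they are eventually herding, $0<\gamma_0<1<\gamma_0\gamma_1$ and
\[w=\frac\alpha2+(1-\alpha)\frac{\ln\gamma_1}{\ln\gamma_1-\ln\gamma_0}.\]
In particular, $\gamma_0^{\,w}\gamma_1^{1-w}\ge1$.
\end{theorem}

Intuitively, dissent decays at rate $-\ln\gamma_0$ while the consensus is correct, and must then be rebuilt at rate $\ln\gamma_1$. The ratio of these rates fixes the share of time spent in a wrong consensus.

\begin{proof}
By symmetry and \eqref{eq:limit}, $p_n=\E[(1-y)^n]/\E[(1-y)^n+y^n]\to w$. This proves the first claim.

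Assume herding. If the limit of $b$ were nonpositive, Lemma \ref{lem:b}(ii) and \eqref{eq:limit} would give $(2w-1)\ln(1+1/\ep)\le3n/(2d)$ for every $\ep>0$. This is impossible, since $w\ge\hat p>\frac12$. Hence $\gamma_0=1-\rho b<1$.

By symmetry, $y'=g_0(y)$. The polynomials
\[T(y)=\frac{g_0(y)(1-g_0(y))}{y(1-y)}\]
converge uniformly. Their limit is positive on $(0,1)$, and equals $\gamma_0$ at 0 and $\gamma_1$ at 1. Lemma \ref{lem:log} gives $\E[\one_I\ln T(y)]=0$. It also shows that the law of $y$ restricted to $I$ converges to $w_0\delta_0+w_1\delta_1$, where $w_0=w-\frac\alpha2$ and $w_1=1-w-\frac\alpha2$, so that $w_0>w_1\ge0$.

Therefore $w_0\ln(\gamma_0+\eta)+w_1\ln(\gamma_1+\eta)\ge0$ for each $\eta>0$. This forces $\gamma_1\ge1$ and $\gamma_0>0$. The functions $\ln T$ then converge uniformly on $[0,1]$, so
\[w_0\ln\gamma_0+w_1\ln\gamma_1=0 .\]
Since $w_0>w_1$ and $\gamma_0<1$, we get $\gamma_0\gamma_1>1$. The last display also reads $w\ln\gamma_0+(1-w)\ln\gamma_1=\frac\alpha2\ln(\gamma_0\gamma_1)$, which gives the remaining claims.
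\end{proof}

Let $\bar\gamma_\theta:=1-\rho+n\rho\,(1-H_\theta(1-\hat p))$, and call a symmetric ESS \emph{regular} if $p_1<\hat p$. The condition in LPV's Theorem 4 is $\bar\gamma_0\bar\gamma_1<1$.\footnote{We take both notions in the form used in LPV's proof. Their statement has $H_\theta$ in place of $1-H_\theta$, which gives the same product for binary signals, and it defines regularity by a weak inequality.}

\begin{corollary}\label{cor:threshold}
If $\bar\gamma_0^{\,\hat p}\,\bar\gamma_1^{1-\hat p}\le1$, the welfare of regular ESS converges to $\hat p$ as $\lambda\to0$. If the inequality is strict, then $p_n\le\hat p$ in every regular ESS once $\lambda$ is small.
\end{corollary}

\begin{proof}
If $p_1<\hat p$, an agent who samples a single one plays 1 only after a signal $q>1-\hat p$. Hence $\gamma_\theta\le\bar\gamma_\theta$. Along a convergent herding sequence, Theorem \ref{th:formula} and $w\ge\hat p$ give
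\[1\le\gamma_0^{\,w}\gamma_1^{1-w}\le\gamma_0^{\,\hat p}\gamma_1^{1-\hat p}\le\bar\gamma_0^{\,\hat p}\bar\gamma_1^{1-\hat p},\]
and the middle inequality is strict if $w>\hat p$. Both $w>\hat p$ and $p_n>\hat p$ imply herding, so both claims follow.
\end{proof}

Since $\bar\gamma_0\le\bar\gamma_1$ and $\hat p>\frac12$, LPV's condition implies the strict form of ours. For binary signals and $\rho=1$, ours reads $n\,\pi^{1-\hat p}(1-\pi)^{\hat p}\le1$. With $n=3$ and free signals, it holds for all $\pi\ge\frac34$, whereas theirs requires $\pi>0.87$.

\section{Large samples}\label{sec:large}

The loss guaranteed by Theorem \ref{th:main} vanishes as $n$ grows. We now ask whether the true loss does.

\subsection{Slow renewal}

Let $W(n)$ be the largest limit point of the welfare of symmetric ESS as $\rho\to0$ and $\lambda/\rho\to0$. This is the persistent limit of the continuous-time model, in which the population is renewed gradually. It is also the regime of LPV's Theorem 5.

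\begin{assumption}\label{ass}
Either signals are binary with precision $\pi<1$, or they are atomless and $c>0$.
\end{assumption}

\begin{theorem}\label{th:slow}
Under Assumption \ref{ass}, $\lim_{n\to\infty}W(n)=\hat p$. Consequently, $\sup_nW(n)<1$.
\end{theorem}

Thus the conclusion of LPV's Theorem 4, which requires samples to be small, reappears when they are large, whatever the precision and without regularity. For binary signals with $\pi\le\frac23$, their Theorem 5 gives $W(3)>\hat p$. In that case the best sample size is finite.

The intuition is as follows. A large sample reveals the size of the dissenting minority. The odds that a minority of a given size is right equal the ratio of its speed of decline, when it is wrong, to its speed of growth, when it is right. Agents who observe a small minority must be just willing to buy information, so this ratio is $(1-\hat p)/\hat p$. The same ratio determines the length of inertia. The difficulty is that an agent who sees one dissenter does not learn the size of the minority, however large $n$ is. Appendix \ref{app:slow} shows that her behavior is nevertheless pinned down by the equilibrium conditions at all other samples.

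\subsection{No uniform bound}

\begin{theorem}\label{th:example}
Let signals be perfect and $c=0.49$, so that $\hat p=0.51$. For each $\ep>0$, there exist $n$, $\rho>1-\ep$, $\lambda<\ep$ and a symmetric ESS with $w>1-\ep$.
\end{theorem}

Hence $\delta$ cannot be replaced in Theorem \ref{th:main} by a positive number that depends only on the signal and its cost.

In these equilibria, an agent who sees one dissenter almost always buys a signal, and occasionally copies the dissenter instead. Dissent is very rare, but it grows in both states: slowly if the consensus is correct, and very fast otherwise. After a change of state, dissent becomes visible within two periods, and the next generation follows the minority. Without a change, it takes so long to become visible that this seldom happens. Those false alarms are just frequent enough to keep an agent who sees one dissenter indifferent. The proof is in Appendix \ref{app:example}.

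\section{Conclusion}\label{sec:concl}

For any given sample size, a changing state prevents complete learning unless signals are free and of unbounded strength. LPV's Theorem 6 shows that a planner can approach first best, so the loss is due to incentives. Under slow renewal and Assumption \ref{ass}, large samples are worth no more than a single observation, but no bound covers all sampling technologies.

Three questions remain. First, $\lambda$ and $\rho$ vary with $n$ in Theorem \ref{th:example}, and we do not know whether the loss can vanish as $n\to\infty$ when $\rho$ is fixed and $\lambda\to0$ first. Second, we do not know whether the exponential rate in Theorem \ref{th:main} is the right one. Third, Corollary \ref{cor:threshold}, unlike our theorems, still assumes regularity, and we have not shown that its condition is necessary.

\begin{thebibliography}{99}
\bibitem{AP} N. Anti\'c and H. Pei (2026). Informative imitation. arXiv:2610.25539.
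\bibitem{Ban} A. Banerjee (1992). A simple model of herd behavior. \emph{Quarterly Journal of Economics} 107, 797--817.
\bibitem{BF} A. Banerjee and D. Fudenberg (2004). Word-of-mouth learning. \emph{Games and Economic Behavior} 46, 1--22.
\bibitem{BHW} S. Bikhchandani, D. Hirshleifer and I. Welch (1992). A theory of fads, fashion, custom, and cultural change as informational cascades. \emph{Journal of Political Economy} 100, 992--1026.
\bibitem{CH} S. Callander and J. H\"orner (2009). The wisdom of the minority. \emph{Journal of Economic Theory} 144, 1421--1439.
\bibitem{DGH} K. Dasaratha, B. Golub and N. Hak (2023). Learning from neighbours about a changing state. \emph{Review of Economic Studies} 90, 2326--2369.
\bibitem{Ham} R. Hamilton (1993). A matrix Harnack estimate for the heat equation. \emph{Communications in Analysis and Geometry} 1, 113--126.
\bibitem{Huang} W. Huang (2022). Action volatility in a changing world. arXiv:2208.14570.
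\bibitem{LPV22} R. L\'evy, M. P\k{e}ski and N. Vieille (2022). Stationary social learning in a changing environment. arXiv:2201.02122.
\bibitem{LPV24} R. L\'evy, M. P\k{e}ski and N. Vieille (2024). Stationary social learning in a changing environment. \emph{Econometrica} 92, 1939--1966, and Supplement.
\bibitem{MOS} G. Moscarini, M. Ottaviani and L. Smith (1998). Social learning in a changing world. \emph{Economic Theory} 11, 657--665.
\bibitem{SBA} S. Schreiber, M. Bena\"im and K. Atchad\'e (2011). Persistence in fluctuating environments. \emph{Journal of Mathematical Biology} 62, 655--683.
\bibitem{SS} L. Smith and P. S{\o}rensen (2000). Pathological outcomes of observational learning. \emph{Econometrica} 68, 371--398.
\end{thebibliography}

\appendix
\numberwithin{equation}{section}

\section{Slow renewal: Proof of Theorem \ref{th:slow}}\label{app:slow}

We have $W(n)\ge\hat p$ by \eqref{eq:limit}, and $W(n)<1$ by Theorem \ref{th:main}. It therefore suffices to show that $\limsup_n W(n)\le\hat p$.

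Assumption \ref{ass} is used only through the following property. There are $\eta_1>\eta_0>0$ such that optimal behavior at belief $p$ satisfies
\begin{equation}\label{eq:P}
\begin{cases}
(\phi_0,\phi_1)=(0,0)&\text{if }p<1-\hat p,\\
(\phi_0,\phi_1)=\beta\cdot(\eta_0,\eta_1)\text{ for some }\beta\in[0,1]&\text{if }p=1-\hat p,\\
\phi_0\ge\eta_0&\text{if }p>1-\hat p.
\end{cases}
\end{equation}
For binary signals, take $(\eta_0,\eta_1)=(1-\pi,\pi)$. In the atomless case, take $\eta_\theta=1-H_\theta(\hat p)$, which is positive because a signal is worth $c>0$ at belief $1-\hat p$. Set $R=\eta_1/\eta_0>1$ and $\ell=(1-\hat p)/\hat p$.

\subsection{The limit for a given sample size}

Fix $n$. Take symmetric ESS with $\rho\to0$ and $\lambda/\rho\to0$, along which $\phi$ and $\alpha$ converge and welfare tends to some $w>\hat p$. As in Theorem \ref{th:formula}, they are eventually herding. The next lemma refers to the limit strategy.

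\begin{lemma}\label{lem:CT}
Let $u_\theta(x)=\chi_\theta(x)/x$, extended by continuity to $x=0$. Then $u_0<1<u_1$ on $[0,1)$, and
\begin{equation}\label{eq:int}
\int_0^1\frac{1-x}{1-u_0(x)}\,dx=\int_0^1\frac{1-x}{u_1(x)-1}\,dx\le\frac1{2d}.
\end{equation}
For $1\le k\le n-1$, the odds $p_k/(1-p_k)$ converge to $U_k/D_k$, where
\[U_k=\int_0^1\frac{B_k(x)\,dx}{x\,(u_1(x)-1)},\qquad D_k=\int_0^1\frac{B_k(x)\,dx}{x\,(1-u_0(x))}.\]
Finally, $w/(1-w)\le(u_1(0)-1)/(1-u_0(0))$.
\end{lemma}

\begin{proof}
Write $y-\chi_0(y)=y(1-y)h(y)$, where $h$ is a polynomial, so that $y'=y-\rho\,y(1-y)h(y)$. By \eqref{eq:cons}, the measures $\frac\rho\lambda\,y(1-y)\,\prob(y\in dy)$ converge along a subsequence to a measure $\nu$ on $[0,1]$ of mass at most $(2w-1)/(2d)$.

Divide \eqref{eq:staty} by $\lambda$ and expand a function $f\in C^2$ to first order. The remainder is $O(\rho)$, so \eqref{eq:limit} gives $\int f'h\,d\nu=(2w-1)(f(1)-f(0))$. Thus $h\,d\nu=(2w-1)\,dy$. It follows that $h\ge0$ and $\int_0^1dy/h\le1/(2d)$. Being a polynomial, $h$ then has no zero in $[0,1]$, and $d\nu=(2w-1)\,dy/h$.

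By symmetry,
\[1-u_0(x)=(1-x)h(x),\qquad u_1(x)-1=(1-x)h(1-x),\qquad\frac{p_k}{1-p_k}=\frac{\E[B_k(1-y)]}{\E[B_k(y)]}.\]
This proves all claims but the last.

For the last claim, note that $\frac{y'(1-y')}{y(1-y)}\le1+\rho\,h(y)(2y-1)$. Lemma \ref{lem:log} then gives $\E[\one_I\,h(y)(2y-1)]\ge0$. In the limit, $(1-w-\frac\alpha2)h(1)\ge(w-\frac\alpha2)h(0)$. Hence $h(1)\ge h(0)$ and $(1-w)h(1)\ge w\,h(0)$.
\end{proof}

\subsection{Agents who observe few dissenters}

Consider such a limit for each $n$ in an infinite set. Let
\[u^*=\frac{1+\ell}{1+\ell R}\in\Big(\frac1R,1\Big),\qquad\text{so that}\quad\frac{Ru^*-1}{1-u^*}=\frac1\ell .\]
We will prove that $u_0(0)\to u^*$ and $u_1(0)\to Ru^*$. By Lemma \ref{lem:CT}, this gives $\limsup_n w\le\hat p$, as required. Below, $n$ is large, $C$ denotes positive constants that depend only on the signal and its cost, and $\tau_n$ denotes quantities that vanish faster than any power of $n$.

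The value $k$ is the mode of the binomial law with mean $k$, whose variance is at most $k$. By Chebyshev's inequality, $B_k(k/n)\ge1/(7\sqrt k)$. Since $\chi_0(k/n)\le k/n$, we obtain
\begin{equation}\label{eq:small}
\phi_0(k)\le7k^{3/2}/n\qquad\text{for all }k .
\end{equation}
For $1\le k\le K:=n^{3/5}$, it follows that $\phi_0(k)<\eta_0$. With $\Delta_k:=\ell D_k-U_k$, property \eqref{eq:P} then gives
\begin{equation}\label{eq:KKT}
\phi_1(k)=R\,\phi_0(k),\qquad\Delta_k\ge0,\qquad\phi_0(k)\,\Delta_k=0 .
\end{equation}

For $x\le3n^{-1/2}$, Chernoff's bound gives $\sum_{k>K}B_k(x)\le x\tau_n$, and hence $|u_1-Ru_0|\le\tau_n$. In this range, $u_0\in[\frac1{2R},1]$ and $u_1-u_0\ge1/C$. Define
\[\ep=u_0-u^*,\qquad Q=\frac1{(1-u_0)(u_1-1)},\qquad\psi=\frac\ell{1-u_0}-\frac1{u_1-1}.\]
Then $\Delta_k=\int_0^1B_k(x)\psi(x)\,dx/x$, and $\int_0^1(1-x)|\psi|\,dx\le C$ by \eqref{eq:int}. On $[0,n^{-1/2}]$ we have
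\begin{equation}\label{eq:Q}
\psi=Q\,\big((1+\ell R)\ep+O(\tau_n)\big),\quad Q\ge\frac1R,\quad\int Q\,dx\le C,\quad|\ep|Q\le C\,(|\ep|+\ep^2Q).
\end{equation}
The integral bound follows from \eqref{eq:int} and $u_1-u_0\ge1/C$. The last bound holds because $Q$ is bounded wherever $u_0$ is close to $u^*$.

We also need a gradient estimate, in the spirit of those for positive solutions of the heat equation \cite{Ham}. With $\zeta=\ln\frac x{1-x}$,
\[\ln u_0=\ln\sum_k\binom nk\phi_0(k)e^{k\zeta}+\ln(1+e^{-\zeta})-n\ln(1+e^\zeta).\]
The first two terms are convex in $\zeta$, so $\partial_\zeta^2\ln u_0\ge-nx$. Moreover, $\ln u_0\in[-\ln(2R),0]$ for $x\le3n^{-1/2}$. Taylor's formula at $\zeta\pm(1+nx)^{-1/2}$ then yields
\begin{equation}\label{eq:grad}
|\partial_\zeta u_0|\le C\sqrt{1+nx}\qquad\text{for }x\le n^{-1/2}.
\end{equation}

\subsection{An integral inequality}

Let $2\le L\le L_n:=n^{1/5}$ and $t=1-1/L$. Define
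\[S(x)=\sum_{1\le k\le K}t^kB_k(x)\Big(\phi_0(k)-u^*\frac kn\Big).\]
By \eqref{eq:KKT}, $\int_0^1S(x)\psi(x)\,dx/x\le0$.

For $x>n^{-1/2}$, we have $|S(x)|\le nx(1-x)(1-x/L)^{n-2}\le x(1-x)\tau_n$. For $x\le n^{-1/2}$, we may extend the sum to all $k$ at a cost of $x\tau_n$. The full sum equals $tx(1-x/L)^{n-1}\ep(\tilde x)$, where $\tilde x=tx/(1-x/L)$. Using \eqref{eq:Q}, we obtain
\[\int_0^{n^{-1/2}}(1-x/L)^{n-1}\,\ep(\tilde x)\,\ep(x)\,Q(x)\,dx\le\tau_n .\]
The log-odds of $\tilde x$ are $\zeta+\ln t$, so \eqref{eq:grad} gives $|\ep(\tilde x)-\ep(x)|\le C\sqrt{1+nx}/L$.

Now change variables to $s=nx\in[0,\sqrt n]$. On this interval, $(1-x/L)^{n-1}$ is within a constant factor of $e^{-s/L}$. Let $dE=\ep^2Q\,ds$. By \eqref{eq:Q}, this measure has mass at most $Cn$, it satisfies $\ep^2ds\le R\,dE$, and
\begin{equation}\label{eq:energy}
\int e^{-s/L}\,dE\le\frac CL\int e^{-s/L}\sqrt{1+s}\,\big(|\ep|\,ds+dE\big)+\tau_n .
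\end{equation}

\subsection{Conclusion}

First apply \eqref{eq:energy} with $L=L_n$, and consider the $dE$ term on the right. The range $s\le L^{3/2}$ contributes at most half of the left side, and the range $s>L^{3/2}$ contributes $\tau_n$. By Cauchy--Schwarz, the $|\ep|$ term is at most $C(\int e^{-s/L}dE)^{1/2}$. Hence
\begin{equation}\label{eq:bounded}
\int e^{-s/L_n}\,dE\le C .
\end{equation}

Viewed as functions of $s$, the functions $\ep$ are bounded, and by \eqref{eq:grad} they are equicontinuous on compact subsets of $(0,\infty)$. Let $\ep_\infty$ be any subsequential limit. By \eqref{eq:bounded} and Fatou's lemma, $\ep_\infty$ is square integrable on $(0,\infty)$.

Next fix $L$. Once $L_n\ge2L$, \eqref{eq:bounded} bounds the $dE$ term on the right of \eqref{eq:energy} by $C/\sqrt L$. Letting $n\to\infty$ gives
\[\int_0^\infty e^{-s/L}\ep_\infty^2\,ds\le C\int_0^\infty\frac{e^{-s/L}\sqrt{1+s}}L\,|\ep_\infty|\,ds+\frac C{\sqrt L}.\]
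As $L\to\infty$, the functions $e^{-s/L}\sqrt{1+s}/L$ stay bounded in mean square and converge uniformly to 0, so they converge weakly to 0. The right side therefore vanishes, and $\ep_\infty=0$.

Finally, \eqref{eq:small} gives $|u_0(s/n)-u_0(0)|\le Cs$ for $s\le1$. Thus $u_0(0)\to u^*$, and $u_1(0)=Ru_0(0)\to Ru^*$ by \eqref{eq:KKT}. \qed

\section{No uniform bound: Proof of Theorem \ref{th:example}}\label{app:example}

\subsection{Parameters and strategies}

Take a large integer $m$, and then a large odd integer $n$. Set
\[N=(n/0.9)^{1/m},\qquad\rho=1-1.8/n^2,\qquad r=(1-\lambda)^m .\]
We let $\lambda$ range over $[\lambda_-,\lambda_+]$, where $r=4\lambda$ at $\lambda_-$ and $r=\lambda$ at $\lambda_+$. In particular, $\lambda\le(\ln m)/m$.

We write $o_n(1)$ for terms that vanish as $n\to\infty$ with $m$ fixed, and $o(1)$ for terms that vanish when we next let $m\to\infty$. All estimates are uniform in $\lambda$ and in the strategies and steady states considered below.

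A symmetric strategy is \emph{admissible} if an agent who samples $k<n/2$ ones behaves as follows:
\begin{itemize}
\item if $k=0$ or $2\le k\le0.38N$, she plays 0 without buying a signal;
\item if $k=1$, she plays 1 without buying a signal with probability $N/n$, and otherwise buys a signal and follows it;
\item if $0.47N\le k\le0.45n$, she plays 1 without buying a signal.
\end{itemize}
At every other $k<n/2$, she may use any mixture of playing 0, playing 1, and buying and following a signal.

\subsection{Dynamics}

Let $z=\min(x,1-x)$ be the share of the minority action in the pool. The state is \emph{aligned} if it equals the majority action, and \emph{misaligned} otherwise. We write $nz=\varphi N^j$, and call the integer $j$ the \emph{level} and $\varphi$ the \emph{phase}. Phases will stay in $[0.2,2.1]$. A pool is \emph{low} if $j=1$ and $\varphi\le0.369$. It is \emph{high} if $nz\ge0.477N$ and $z\le0.369$.

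Let $J(\varphi)=\varphi e^{-\varphi}$. For levels $j\ge1-2m$, every admissible strategy moves the pool as follows, with new phases correct up to a factor $1+o_n(1)$.
\begin{center}
\begin{tabular}{llll}
Pool&State&New level&New phase\\\hline
$j\le-1$&aligned&$j+1$&$\varphi$\\
$j\le-1$&misaligned&$j+m$&$0.9\,\varphi$\\
$j=0$&aligned&$1$&$J(\varphi)$\\
$j=0$&misaligned&$m$&$0.9\,J(\varphi)$\\
low&either&$1-2m$&$2\varphi/0.9$\\
high&either&$-m$&$2(1-z)$
\end{tabular}
\end{center}
The majority action is reversed in the last row only.

To check the table, suppose $x=z$. If $j\le0$, then $\chi_0(x)=Nx(1-x)^{n-1}$ and $\chi_1(x)=nx(1-x)^{n-1}$, up to an error that is exponentially small in $N$. If the pool is low, $\chi_\theta(x)$ is exponentially small in $N$, so $x'\sim(1-\rho)x$. If it is high, $1-\chi_\theta(x)$ is exponentially small in $N$, so $1-x'\sim(1-\rho)(1-x)$. These errors are smaller than any power of $n$.

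A \emph{start} is a pool of level $-m$ or $1-2m$ with phase in $[0.59,2.01]$. A \emph{run} is the sequence of pools from a start until the level first becomes positive. A run has at most $2m+1$ pools and at most two misaligned steps. It contains at most one misaligned step before any visit to level 0.

At level 0 the phase thus lies in $[0.53,2.02]$, where $J\in(0.267,0.368)$. A run therefore ends in one of two ways:
\begin{itemize}
\item an aligned step from level 0 leads to a low pool, whose phase is at least $0.267$;
\item a misaligned step leads to a high pool, since $0.9^2\times0.59>0.477$.
\end{itemize}
By the table, the next pool is again a start. Hence the set $X(\phi)$ of all pools that occur in runs is invariant under $g_0$ and $g_1$. It is a finite union of images of compact sets under maps that are jointly continuous in $(x,\phi)$. It is therefore compact and upper hemicontinuous in $\phi$, and it carries a symmetric invariant law. In the next two subsections we consider any such law.

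\subsection{Frequencies}

The stationary path splits into consecutive runs. Call a run \emph{main} if the preceding run did not visit level 0. A main run starts at level $-m$ with phase $2+o_n(1)$. Every other run starts with a phase below $1.5$. Let $\Pi$ be the frequency of main runs per period, and let $Z$ be the probability of level 0. Then $Z$ is also the frequency of the other runs.

Two periods before a run starts, the state equals the majority action of that start. Given its type, a run therefore begins in a misaligned state with probability $2\lambda(1-\lambda)$.

A run from level $-m$ reaches level 0 in one of two ways. It may take one misaligned step, which has probability $2\lambda(1+o(1))$. Or it may take $m$ aligned steps, which has probability $r(1+o(1))$. A run from level $1-2m$ reaches level 0 after $2m-1$ aligned steps, or after $m$ steps of which exactly one is misaligned. This has probability at most
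\[(1-\lambda)^{2m-2}+2m\lambda(1-\lambda)^{m-3}=o(1).\]
It follows that $Z\le O(\lambda)\Pi+o(1)Z$, so $Z=O(\lambda)\Pi$. The mass at level 0 thus consists of three parts:
\begin{enumerate}
\item[(a)] mass $r\Pi(1+o(1))$ at phase $2+o_n(1)$, misaligned with probability $\lambda$;
\item[(b)] mass $2\lambda\Pi(1+o(1))$ at phase $1.8+o_n(1)$, misaligned with probability $1-\lambda$;
\item[(c)] mass $o(1)\lambda\Pi$ at phases below $1.5$.
\end{enumerate}

Runs have bounded length, so $\Pi$ is bounded below independently of $n$. The expected length of a main run is at least $(1-2\lambda)(1-r)/\lambda$, so $\Pi=O(\lambda)$. Each run contains at most four periods in which the level is nonnegative or the state is misaligned. Consequently,
\begin{equation}\label{eq:good}
\prob(\text{the level is negative and the state is aligned})=1-O(\lambda).
\end{equation}

We single out two more types of pool. A main run with only aligned steps is followed by a start of level $1-2m$ and phase $\varphi^*+o_n(1)$, where $\varphi^*=2J(2)/0.9=0.6014\ldots$. From there, aligned steps lead to a low pool with phase in $[0.329,0.330]$. Alternatively, $m$ aligned steps and one misaligned step lead to a high pool of level 1 with phase in $[0.541,0.542]$. For fixed $m$, both types have probability bounded below independently of $n$.

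\subsection{Beliefs}

Let $k\le0.45n$. Since $z\le0.369$, we have $B_k(1-z)\le0.6^{n/10}B_k(z)$. Up to $o_n(1)$, the belief $p_k$ is therefore the probability that the state is misaligned, given that $k$ sampled actions are the minority action.

For $s'<s$, the ratio $B_k(s/n)/B_k(s'/n)$ increases with $k$. When $s$, $s'$ and $k$ are of order $N$, its logarithm is $k\ln(s/s')-(s-s')+o_n(1)N$. Also, $B_k(s/n)$ increases in $s$ for $s<k$ and decreases for $s>k$.

\medskip\noindent\emph{The case $k=0$.} By \eqref{eq:good}, $p_0=o(1)$.

\medskip\noindent\emph{The case $0.47N\le k\le0.45n$.} Every pool that is not high has $nz\le0.369N$. Since
\[0.47\ln(0.541/0.369)-(0.542-0.369)>0.005,\]
such pools are exponentially less likely to generate $k$ than the high pools singled out above. A high pool is reached by a misaligned step. Hence $p_k=1-\lambda+o_n(1)>\hat p$.

\medskip\noindent\emph{The case $1\le k\le0.38N$.} Since
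\[(0.477-0.330)-0.38\ln(0.477/0.329)>0.005,\]
high pools are exponentially less likely to generate $k$ than the low pools singled out above. Pools of negative level are negligible relative to part (a), uniformly in $k\ge1$. At a low pool the state is misaligned with probability $\lambda$, and low pools are negligible when $k=1$.

It remains to consider level 0. The likelihood of $k$ in part (b), relative to part (a), is $(0.9+o_n(1))^ke^{0.2}$ for $k=1$, and is at most this for larger $k$. The corresponding ratio for part (c) is bounded uniformly in $k$. With $A=2e^{0.2}\lambda/r$, we conclude that
\begin{equation}\label{eq:odds}
\frac{p_1}{1-p_1}=0.9A+o(1),\qquad\frac{p_k}{1-p_k}\le0.81A+o(1)\quad\text{for }2\le k\le0.38N .
\end{equation}

\subsection{Conclusion}

Fix $m$ and then $n$ large enough. We adapt the fixed-point argument of LPV's Theorem 1. To a triple made of a symmetric law for $(\theta,x)$, an admissible $\phi$ and a number $\lambda\in[\lambda_-,\lambda_+]$, associate the product of three sets:
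\begin{itemize}
\item the symmetric laws that are invariant for $(\phi,\lambda)$ and carried by $\{0,1\}\times X(\phi)$;
\item the admissible strategies that are optimal, under the given law, at every $k$ where behavior was left free;
\item $\{\lambda_-\}$ if $p_1>\hat p$, $\{\lambda_+\}$ if $p_1<\hat p$, and $[\lambda_-,\lambda_+]$ if $p_1=\hat p$.
\end{itemize}
We restrict attention to laws with $z\ge n^{-4}$, a range that contains every $X(\phi)$, so that beliefs are continuous. The correspondence has nonempty convex values and a closed graph. By the Kakutani--Fan--Glicksberg theorem, it has a fixed point.

At this fixed point, \eqref{eq:odds} applies. The quantity $0.9A$ is below $0.56$ at $\lambda_-$ and above $2$ at $\lambda_+$, whereas $\hat p/(1-\hat p)=51/49$. Hence $p_1=\hat p$, and the mixture prescribed at $k=1$ is optimal. For $2\le k\le0.38N$, \eqref{eq:odds} now gives
\[\frac{p_k}{1-p_k}\le0.9\times\frac{51}{49}+o(1)<\frac{49}{51},\]
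so $p_k<1-\hat p$ and playing 0 is optimal. We have already checked $k=0$ and $0.47N\le k\le0.45n$. The fixed point is therefore a symmetric ESS.

At a negative level, an agent's sample is unanimous with probability $1-o_n(1)$, and she then copies the majority at no cost. By \eqref{eq:good}, $w\ge1-O(\lambda)-o_n(1)$. Since $\lambda\le(\ln m)/m$, the theorem follows. \qed

\end{document}
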